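\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newcommand{\mb}[1]{\mathbb{{#1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\newtheorem*{que*}{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[The Sharp Gaussian Brunn-Minkowski Inequality for Small Sets]{The Sharp Gaussian Brunn-Minkowski Inequality for Small Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Convex body, Gaussian measure, Brunn-Minkowski inequality, Ehrhard inequality}
\subjclass[2020]{Primary 52A40; Secondary 60E15}

\begin{document}

\begin{abstract}
We prove a Gaussian Brunn-Minkowski inequality with equality for Euclidean balls, valid for optimally translated convex bodies of Gaussian radius at most a universal constant. For symmetric sets this confirms a conjecture of Livshyts in the corresponding range of measures.
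\end{abstract}

\maketitle

\section{Introduction and notation}\label{sec:intro}

We write $\gamma_n$ for the standard Gaussian measure on $\mb{R}^n$, $n\geq 2$. Gardner and Zvavitch \cite{GZ} proposed the inequality
\begin{equation}\label{eq.GBM}\tag{GBM}
 \gamma_n((1-\lambda)K+\lambda L)^{1/n}\geq (1-\lambda)\gamma_n(K)^{1/n}+\lambda\gamma_n(L)^{1/n}
\end{equation}
for convex sets containing the origin. Nayar and Tkocz \cite{NT} disproved it and suggested that it should hold for $o$-symmetric sets. Eskenazis and Moschidis \cite{EM} proved this, following \cite{KL}. It is now known that equal Gaussian barycentres suffice (Han and Zhu, see \cite{MNT}), and Yang \cite{Y} found the best exponent for sets containing the origin. The logarithmic Brunn-Minkowski inequality, proved in the preprint \cite{O}, extends the symmetric case to all even log-concave measures.

These results leave open what the exact inequality is, since \eqref{eq.GBM} is strict even for two concentric balls. Ehrhard's inequality \cite{E} is exact, but its extremal sets are half-spaces. To compare symmetric sets, call the \emph{concavity power} of $K$ the largest $p$ for which $\gamma_n((1-t)K+tL)^p$ is concave to second order at $t=0$ for every $o$-symmetric convex $L$.

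\begin{que*}[G. Livshyts, \cite{L}]
Among $o$-symmetric convex sets of a given Gaussian measure, is the concavity power minimized by one of the round cylinders $rB_2^k\times\mb{R}^{n-k}$, $1\leq k\leq n$?
\end{que*}

Livshyts conjectured a positive answer and proved lower bounds for the concavity power. We show that for sets of small measure the answer is positive, with $k=n$, and that symmetry can be replaced by a choice of position. Let $\Psi(r)=\gamma_n(rB_2^n)$. Define the \emph{Gaussian radius} of $K$ and its translation invariant version by
\[
 r(K)=\Psi^{-1}(\gamma_n(K)),\qquad \rho(K)=\max_{x\in\mb{R}^n}r(K+x).
\]
For $o$-symmetric convex sets $\rho(K)=r(K)$, because $x\mapsto\gamma_n(K+x)$ is even and log-concave.

\begin{thm*}
There is a universal constant $c>0$ with the following property. If $K,L$ are convex bodies in $\mb{R}^n$ with $\rho(K),\rho(L)\leq c$ and $0<\lambda<1$, then
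\begin{equation}\label{eq.main}
 \rho((1-\lambda)K+\lambda L)\geq(1-\lambda)\rho(K)+\lambda\rho(L).
\end{equation}
Equality holds if and only if $K$ and $L$ are translates of each other or both are Euclidean balls.
\end{thm*}

In particular, $\Psi^{-1}\circ\gamma_n$ is concave on $o$-symmetric convex bodies of measure at most $\Psi(c)$. Intersecting with large balls extends this to unbounded sets. Since $\Psi^{1/n}$ is strictly concave, this strengthens \eqref{eq.GBM}. It cannot be improved at any level of measure in this range, as balls give equality.

We do not settle the whole conjecture. In Section \ref{sec.counter-examples} we show that \eqref{eq.main} fails for radii above $\sqrt{3(n+1)}$, and our proof does not reach the radii between $c$ and this bound. We also show there that $\rho$ cannot be replaced by $r$ for sets which merely contain the origin, however small they are.

The proof uses the second variation method of Kolesnikov and Milman \cite{KM}. Lemma \ref{lem.far} below is essentially the argument of \cite{EM}, see also \cite{L}. The idea of maximizing the Gaussian measure over translations appears in \cite{PP}, in connection with the (B) theorem. The new step is Lemma \ref{lem.cross}, an estimate whose error vanishes on the ball at the same rate as the available gain. The result of \cite{O} is not used.

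Finally, some notation. The letter $C$ denotes positive universal constants which may change from line to line, and $\|\cdot\|$ is the Hilbert-Schmidt norm. We write $V_\pm=\max(\pm V,0)$ and
\[
 \mathcal{L}u=\Delta u-\scal{x}{\nabla u}.
\]

\section{The second variation}\label{sec.variation}

Throughout this section $K$ is a convex body with $C^\infty$ boundary of positive curvature, and $X$ is a standard Gaussian vector conditioned to lie in $K$. We assume that
\[
 \E X=0,\qquad R:=r(K)\leq 1/2 .
\]
Put $B=RB_2^n$ and $\omega=\gamma_n/\gamma_n(K)$, so that $\omega(K)=\omega(B)=1$. Let $\sigma$ be the surface measure on $\partial K$ multiplied by the density of $\omega$. Let $\nu$ be the outer unit normal, $\mathrm{II}$ the second fundamental form and $H$ its trace. The function $h=\scal{x}{\nu}$ is positive, because the origin is an interior point of $K$.

We need the following facts from \cite{KM}. Let $f$ be a smooth function on $\partial K$, regarded also as a function of the normal, and let $K_t$ have support function $h_K+tf$. Then at $t=0$
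\begin{equation}\label{eq.var}
 \frac{\dd}{\dd t}\omega(K_t)=\int f\,\dd\sigma,\qquad \frac{\dd^2}{\dd t^2}\omega(K_t)=-Q(f),
\end{equation}
where
\[
 Q(f)=\int\Big(\scal{\mathrm{II}^{-1}\nabla_{\partial K} f}{\nabla_{\partial K} f}-(H-h)f^2\Big)\dd\sigma .
\]
The Neumann problem $\mathcal{L}u=\int f\,\dd\sigma$ in $K$, $\partial_\nu u=f$ on $\partial K$, has a smooth solution. Reilly's formula gives
\begin{equation}\label{eq.reilly}
 Q(f)+\Big(\int f\,\dd\sigma\Big)^2\geq \E\big(\|\nabla^2u\|^2+|\nabla u|^2\big).
\end{equation}
Here and below, functions under $\E$ are evaluated at $X$. For smooth $u$ and Lipschitz $\chi$, integration by parts reads
\begin{equation}\label{eq.parts}
 \int\chi\,\partial_\nu u\,\dd\sigma=\E\big(\scal{\nabla\chi}{\nabla u}+\chi\mathcal{L}u\big).
\end{equation}

To compare $K$ with $B$, set
\[
 V(x)=|x|^2-R^2,\qquad s=\frac{R^2}{n},\qquad \kappa=\int_B|V|\,\dd\omega,\qquad \delta=\int_{K\triangle B}|V|\,\dd\omega .
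\]
Then $\E V=\delta-\kappa$ and $\E|V|\leq\kappa+\delta$. Applying \eqref{eq.parts} with $\chi=1$ and $u=|x|^2/2$ to $B$ and to $K$, we get
\[
 D_0:=\frac{R\Psi'(R)}{\Psi(R)}=n-R^2+\kappa,\qquad D:=\int h\,\dd\sigma=n-\E|X|^2=D_0-\delta .
\]
In particular, $0<D\leq D_0\leq n$.

On $B$ the density of $\omega$ varies by a factor of at most $e^{R^2/2}<3/2$. For the uniform distribution on $B$, the means of $|V|$ and $V^2$ are $2R^2/(n+2)$ and $8R^4/((n+2)(n+4))$. Hence
\begin{equation}\label{eq.ball}
 \kappa\leq 3s,\qquad \int_BV^2\,\dd\omega\leq 6s\int_B|V|\,\dd\omega .
\end{equation}

Differentiate the identity $\Psi(r(K_t))=\gamma_n(K_t)$ twice and use $\Psi''/\Psi'=(n-1)/R-R$. This gives, at $t=0$,
\begin{equation}\label{eq.r}
 \frac{\dd}{\dd t}r(K_t)=\frac{R}{D_0}\int f\,\dd\sigma,\qquad -\frac{\dd^2}{\dd t^2}r(K_t)=\frac{R}{D_0}\Lambda(f),
\end{equation}
where
\[
 \Lambda(f)=Q(f)+\Big(1-\frac{1+\kappa}{D_0}\Big)\Big(\int f\,\dd\sigma\Big)^2 .
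\]
The local form of the theorem is as follows.

\begin{prop*}
There is a universal constant $c_0\in(0,1/2]$ such that if $R\leq c_0$, then for every smooth $f$
\[
 \Lambda(f)\geq\frac{\min(\delta,R^2)}{n^2}\Big(\int f\,\dd\sigma\Big)^2 .
\]
\end{prop*}

We start with bodies which are far from the ball.

\begin{lem}\label{lem.far}
If $\delta\geq 4R^2$, then $\Lambda(f)\geq R^2n^{-2}(\int f\,\dd\sigma)^2$.
\end{lem}

\begin{proof}
Let $m=\int f\,\dd\sigma$, let $u$ be as in \eqref{eq.reilly} and let $\alpha\in\mb{R}$. By the Brascamp-Lieb inequality \cite{BL}, $\Var\varphi(X)\leq\E|\nabla\varphi|^2$ for smooth $\varphi$. We apply this to the coordinates of $\nabla u-\alpha x$. Since $\E X=0$,
\[
 \E\|\nabla^2u-\alpha I\|^2\geq\E|\nabla u-\alpha X|^2-|\E\nabla u|^2\geq\alpha^2\E|X|^2-2\alpha\E\scal{X}{\nabla u}.
\]
Moreover $\|\nabla^2u\|^2=\|\nabla^2u-\alpha I\|^2+2\alpha\Delta u-n\alpha^2$ and $\Delta u=m+\scal{x}{\nabla u}$. Therefore $\E\|\nabla^2u\|^2\geq2\alpha m-\alpha^2D$. Taking $\alpha=m/D$ and using \eqref{eq.reilly}, we obtain
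\[
 \Lambda(f)\geq\Big(\frac1D-\frac{1+\kappa}{D_0}\Big)m^2=\frac{\delta-\kappa D}{DD_0}\,m^2 .
\]
It remains to note that $\kappa D\leq3R^2$ by \eqref{eq.ball}.
\end{proof}

In the next two lemmas $\delta\leq4R^2$, so that $\E|X|^2\leq5R^2$. Let $X_0$ be a standard Gaussian vector conditioned to lie in $B$.

\begin{lem}\label{lem.var}
If $\delta\leq4R^2$, then $\Var|X|^2-\Var|X_0|^2\leq CR^2\delta$.
\end{lem}

\begin{proof}
We have
\begin{align*}
 \Var|X|^2-\Var|X_0|^2&=\int_KV^2\,\dd\omega-\int_BV^2\,\dd\omega-(\delta-\kappa)^2+\kappa^2\\
 &\leq\E V_+^2+2\kappa\delta .
\end{align*}
The last term is at most $3R^2\delta$. On $\{|x|\leq4R\}$ we have $V_+^2\leq15R^2V_+$, and $\E V_+\leq\delta$.

To treat the remaining region, let $\e=\mb{P}(|X|>4R)$. Then $\e\leq\delta/(15R^2)<1/3$. The law of $X$ is log-concave, so Borell's lemma \cite{Bor} yields
\[
 \mb{P}(|X|>4Rt)\leq(1-\e)\Big(\frac{\e}{1-\e}\Big)^{(t+1)/2}\leq\e\,2^{-(t-1)/2},\qquad t\geq1 .
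\]
Consequently $\E|X|^4\mathbf{1}_{\{|X|>4R\}}\leq C\e R^4\leq CR^2\delta$.
\end{proof}

\begin{lem}\label{lem.cross}
If $\delta\leq4R^2$ and $\varphi$ is a smooth function with $\int\varphi\,\dd\sigma=0$, then $Q(\varphi)\geq0$ and
\[
 \Big(\int V\varphi\,\dd\sigma\Big)^2\leq CR^2\delta\,Q(\varphi).
\]
\end{lem}

\begin{proof}
Let $\mathcal{L}v=0$ in $K$ and $\partial_\nu v=\varphi$ on $\partial K$. Put
\[
 b=\E\nabla v,\qquad Y=\nabla v-b,\qquad \mathcal{E}=\E\|\nabla^2v\|^2 .
\]
By \eqref{eq.reilly}, $Q(\varphi)\geq\mathcal{E}+|b|^2$.

We use two results valid for every log-concave random vector $X$. By Bobkov's theorem \cite{Bob}, its Poincar\'e constant is at most $C(\Var|X|^2)^{1/2}$. By \cite{CW}, every polynomial $P$ of degree two satisfies $(\E P^2)^{1/2}\leq C\E|P|$. Taking $P=V$, we see that the Poincar\'e constant of our $X$ is at most $C(s+\delta)$. Thus
\begin{equation}\label{eq.poincare}
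 \E|Y|^2\leq C(s+\delta)\mathcal{E}.
\end{equation}

If $\delta\geq s/64$, then \eqref{eq.parts}, \eqref{eq.poincare} and $\E X=0$ give
\[
 \Big(\int V\varphi\,\dd\sigma\Big)^2=4\big(\E\scal{X}{Y}\big)^2\leq20R^2\,\E|Y|^2\leq CR^2\delta\mathcal{E},
\]
as required. From now on let $\delta<s/64$, so that $\E|Y|^2\leq Cs\mathcal{E}$.

\emph{Step 1. The body $K$ contains a ball of radius $\sqrt s/4$.} We claim that
\begin{equation}\label{eq.inradius}
 h\geq\sqrt s/4\quad\text{on }\partial K .
\end{equation}
The slab $\{|x_1|\leq\sqrt s/4\}$ takes up at most $1/4$ of the volume of $B$, because the ratio of the volumes of $B_2^{n-1}$ and $B_2^n$ is at most $\sqrt n/2$. So its intersection with $B$ has $\omega$-measure less than $1/2$. If \eqref{eq.inradius} failed, $K$ would therefore miss a cap of $B$ of $\omega$-measure at least $1/4$. On the other hand,
\[
 \omega\big(B\cap\{|V|\leq s/8\}\big)\leq\frac32\Big(1-\Big(1-\frac1{8n}\Big)^{n/2}\Big)<\frac18 .
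\]
It would follow that $\delta\geq\frac18\cdot\frac s8$, a contradiction.

\emph{Step 2. A decomposition.} Write $V=V_+-V_-$ and apply \eqref{eq.parts} to $V_+$ only. Substituting $\nabla v=Y+b$, we get $\int V\varphi\,\dd\sigma=I_0+I_1+I_2-I_3$, where
\begin{gather*}
 I_0=2\E\scal{X}{b}\mathbf{1}_{\{V>0\}}-\int V_-\scal{b}{\nu}\,\dd\sigma,\qquad I_1=2\E\scal{X}{Y}\mathbf{1}_{\{V>s\}},\\
 I_2=2\E\scal{X}{Y}\mathbf{1}_{\{0<V\leq s\}},\qquad I_3=\int V_-\scal{Y}{\nu}\,\dd\sigma .
\end{gather*}
Use \eqref{eq.parts} with $u=\scal{b}{x}$ and $\chi=V_-$, then $\E X=0$, and then the symmetry of $B$. This gives
\[
 I_0=2\E\scal{X}{b}+\E V_-\scal{X}{b}=-\int_{B\setminus K}|V|\scal{x}{b}\,\dd\omega .
\]
Hence $I_0^2\leq R^2\delta^2|b|^2\leq R^2\delta|b|^2$. On $\{V>s\}$ we have $|x|^2=ns+V\leq(n+1)V$, so
\[
 I_1^2\leq4(n+1)\delta\,\E|Y|^2\leq CR^2\delta\mathcal{E}.
\]
It remains to bound $I_2^2$ and $I_3^2$ by $CR^2\delta\mathcal{E}$.

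\emph{Step 3. An estimate along rays.} In polar coordinates $x=t\theta$ we have $\dd\omega=w(t)\,\dd t\,\dd\theta$, where $w(t)$ is a constant multiple of $t^{n-1}e^{-t^2/2}$. Let $r_\theta$ be the radial function of $K$, and define
\[
 A(\theta)=\int_0^{r_\theta}\big(n|Y|^2+4R|Y|\,\|\nabla^2v\|\big)(t\theta)\,w(t)\,\dd t .
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq.A}
 \int A\,\dd\theta\leq C(ns+R\sqrt s)\,\mathcal{E}\leq CR^2\mathcal{E}.
\end{equation}
Since $(tw)'=(n-t^2)w$, integrating the derivative of $tw(t)|Y(t\theta)|^2$ from $0$ shows that
\begin{equation}\label{eq.ray}
 tw(t)|Y(t\theta)|^2\leq A(\theta)\qquad\text{for }0\leq t\leq\min(r_\theta,2R).
\end{equation}

\emph{Step 4. The term $I_2$.} For those $\theta$ with $r_\theta>R$ put $t_\theta=\min(r_\theta,\sqrt{R^2+s})$. On $[R,\sqrt{R^2+s}]$ the ratio $w(t)/w(R)$ is bounded above and below by universal constants, and $V\geq2R(t-R)$. Therefore
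\[
 \Big(\int_R^{t_\theta}\sqrt{tw(t)}\,\dd t\Big)^2\leq C(t_\theta-R)^2Rw(R)\leq C\int_R^{t_\theta}(t^2-R^2)w(t)\,\dd t .
\]
The integral of the right-hand side over these $\theta$ is at most $C\delta$. By \eqref{eq.ray},
\[
 |I_2|\leq2\int_{\{r_\theta>R\}}\sqrt{A(\theta)}\int_R^{t_\theta}\sqrt{tw(t)}\,\dd t\,\dd\theta .
\]
The Cauchy-Schwarz inequality and \eqref{eq.A} now give $I_2^2\leq CR^2\delta\mathcal{E}$.

\emph{Step 5. The term $I_3$.} In polar coordinates $h\,\dd\sigma=r_\theta w(r_\theta)\,\dd\theta$. So \eqref{eq.ray} with $t=r_\theta$ and \eqref{eq.A} imply
\[
 I_3^2\leq\int_{\partial K\cap B}h|Y|^2\,\dd\sigma\int\frac{V_-^2}{h}\,\dd\sigma\leq CR^2\mathcal{E}\int\frac{V_-^2}{h}\,\dd\sigma .
\]
We shall show that the last integral is at most $C\delta$.

For $x\in\partial K$ with $V(x)<0$ consider the normal segment
\[
 x+t\nu(x),\qquad 0<t\leq\ell(x):=\frac{\min(V_-(x),s)}{10\,h(x)} .
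\]
By \eqref{eq.inradius},
\[
 |x+t\nu|^2-|x|^2=2th+t^2\leq\Big(\frac15+\frac{16}{100}\Big)\min(V_-(x),s)\leq\frac12V_-(x).
\]
Thus the segment lies in $B\setminus K$, and $V_-\geq V_-(x)/2$ on it. Since $K$ is convex, the map $(x,t)\mapsto x+t\nu(x)$ is injective and has Jacobian at least $1$. Along the segment the density of $\omega$ changes by a factor of at most $3/2$. Using $a^2\leq(a+a^2/s)\min(a,s)$ for $a\geq0$, we conclude that
\[
 \int\frac{V_-^2}{h}\,\dd\sigma\leq10\int\Big(V_-+\frac{V_-^2}{s}\Big)\ell\,\dd\sigma\leq C\int_{B\setminus K}\Big(|V|+\frac{V^2}{s}\Big)\dd\omega .
\]

Every ray from the origin which meets $B\setminus K$ does so in an interval $(r_\theta,R]$. The function $|V|$ decreases on $[0,R]$. Hence its mean with respect to the weight $|V|w$ is no larger on $(r_\theta,R]$ than on $[0,R]$, where it is at most $6s$ by \eqref{eq.ball}. It follows that
\[
 \int_{B\setminus K}V^2\,\dd\omega\leq6s\int_{B\setminus K}|V|\,\dd\omega\leq6s\delta .
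\]
So $\int V_-^2h^{-1}\,\dd\sigma\leq C\delta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the Proposition]
By Lemma \ref{lem.far} we may assume that $\delta\leq4R^2$. Write
\[
 f=\alpha h+\varphi,\qquad \alpha=\frac1D\int f\,\dd\sigma,\qquad\int\varphi\,\dd\sigma=0 .
\]
The perturbation by $h$ is a dilation. Differentiating $\gamma_n((1+t)K)$ twice, we find
\[
 Q(h)+D^2=D+\beta,\qquad\text{where }\beta=2\E|X|^2-\Var|X|^2 .
\]
The first variation of $\omega$ at $(1+t)K$ in the direction $\varphi$ equals
\[
 (1+t)^{n-1}\int\varphi\,e^{-((1+t)^2-1)|x|^2/2}\,\dd\sigma .
\]
Differentiating this at $t=0$, we see that the bilinear form associated with $Q$ satisfies
\[
 Q(h,\varphi)=\int(|x|^2-n+1)\varphi\,\dd\sigma=\int V\varphi\,\dd\sigma .
\]
Therefore
\begin{equation}\label{eq.split}
 \Lambda(f)=\alpha^2\Big(D+\beta-\frac{(1+\kappa)D^2}{D_0}\Big)+2\alpha\int V\varphi\,\dd\sigma+Q(\varphi).
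\end{equation}

Let $\beta_0$ be the value of $\beta$ for the ball $B$. The Gaussian radius of $(1+t)B$ is linear in $t$, so $\Lambda(h)=0$ for the ball, that is, $\beta_0=\kappa D_0$. Since $D\leq D_0$, the bracket in \eqref{eq.split} is at least
\[
 \beta-\beta_0=2\delta-\big(\Var|X|^2-\Var|X_0|^2\big)\geq(2-CR^2)\delta,
\]
by Lemma \ref{lem.var}. By Lemma \ref{lem.cross}, the sum of the last two terms of \eqref{eq.split} is at least $-C\alpha^2R^2\delta$. If $c_0$ is small enough, we obtain
\[
 \Lambda(f)\geq\alpha^2\delta\geq\frac{\delta}{n^2}\Big(\int f\,\dd\sigma\Big)^2. \qedhere
\]
\end{proof}

\section{Proof of the theorem}\label{sec.proof}

Take $c=c_0/2$. Let $K_t=(1-t)K+tL$ and $\rho(t)=\rho(K_t)$.

Suppose first that $K$ and $L$ are smooth and have positive curvature. Let $X$ be a standard Gaussian vector conditioned to lie in $K_t+x$. The function $x\mapsto\ln\gamma_n(K_t+x)$ has gradient $-\E X$ and Hessian $\mathrm{Cov}(X)-I$. The Hessian is negative definite, because every one-dimensional marginal of $X$ has a compactly supported log-concave density with respect to $\gamma_1$, and hence variance less than $1$. So there is a unique maximum point $x(t)$, it depends smoothly on $t$, and $\E X=0$ there.

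Fix $t$ with $\rho(t)\leq c_0$ and apply Section \ref{sec.variation} to $K_t+x(t)$, with
\[
 f=h_L-h_K+\scal{x'(t)}{\nu}.
\]
The acceleration $x''(t)$ does not contribute to $\rho''(t)$, since the gradient in $x$ vanishes. By \eqref{eq.r}, the Proposition and $D_0\geq n/2$,
\begin{equation}\label{eq.ode}
 -\rho''(t)\geq\frac{\min(\delta(t),\rho(t)^2)}{2n\rho(t)}\,\rho'(t)^2\geq0,
\end{equation}
where $\delta(t)$ is the quantity $\delta$ for $K_t+x(t)$. Thus $\rho$ is concave on every interval on which $\rho<c_0$, and so $\min(\rho,c_0)$ is concave on $[0,1]$. The functional $\rho$ is continuous in the Hausdorff metric, so the last statement extends to arbitrary convex bodies by approximation. This proves \eqref{eq.main}.

Equality clearly holds for translates and for balls. Conversely, suppose that it holds in \eqref{eq.main}. Then the concave function $\min(\rho,c_0)$ is affine, so $\rho$ is affine on $[0,1]$.

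If $\rho$ is constant, translate $K$ and $L$ so as to maximize their Gaussian measures. Then $\gamma_n(K_\lambda)\leq\gamma_n(K)=\gamma_n(L)$. Hence equality holds in the Pr\'ekopa-Leindler inequality for the Gaussian density restricted to $K$, $L$ and $K_\lambda$. By Dubuc's theorem \cite{D}, the first two of these functions agree almost everywhere up to a translation and a constant factor. So $K$ and $L$ are translates.

If $\rho$ is not constant, approximate $K$ and $L$ by smooth bodies of positive curvature, and let $\rho_j$ and $\delta_j$ be the corresponding functions. Then $\rho_j\to\rho$ uniformly, and $\rho_j$ is concave for large $j$. So $\rho_j'$ converges uniformly on $[1/4,3/4]$ to a nonzero constant. Integrating \eqref{eq.ode} over this interval and using Fatou's lemma, we get $\liminf_j\delta_j(t)=0$ for almost every $t\in[1/4,3/4]$. By the definition of $\delta$, for such $t$ a subsequence of the translated approximating bodies converges in measure to a ball. Therefore $K_t$ is a ball for at least two values of $t$. Its support function is affine in $t$, so $K$ and $L$ are balls. \qed

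\section{Counter-examples}\label{sec.counter-examples}

First we check that the choice of position matters at every scale. Fix $a>0$. The Laplacian of $x\mapsto\gamma_n(aB_2^n+x)$ at the origin equals $-a\Psi'(a)$. By rotation invariance,
\[
 r(aB_2^n+\e e_1)=a-\frac{a\e^2}{2n}+O(\e^4).
\]
For small $\e>0$ the bodies $K=aB_2^n+\e e_1$ and $L=4aB_2^n$ contain the origin in their interiors, and
\[
 r\Big(\frac{K+L}{2}\Big)-\frac{r(K)+r(L)}{2}=-\Big(\frac58-\frac12\Big)\frac{a\e^2}{2n}+O(\e^4)<0 .
\]

Next we show that some restriction on the size is necessary, even for $o$-symmetric bodies. Let $P$ be a spherical harmonic of degree two with mean square $1$. For small $\e$, let $K_{a,\e}$ be the $o$-symmetric convex body with support function $a+\e P$. Minkowski combinations of these bodies correspond to convex combinations of the parameters $(a,\e)$. The function $P$ has mean zero and $\Delta_{S^{n-1}}P=-2nP$. So the formulas \eqref{eq.var}, which hold for bodies of any size, give
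\[
 \rho(K_{a,\e})=a-\e^2G(a,\e),\qquad G(a,0)=\frac{n+1+a^2}{2a},
\]
with a smooth function $G$. The Hessian determinant of the right-hand side with respect to $(a,\e)$ equals
\[
 \e^2\big(2G\,\partial_a^2G-4(\partial_aG)^2\big)+O(\e^3)=\e^2\,\frac{3(n+1)-a^2}{a^2}+O(\e^3).
\]
It is negative when $a^2>3(n+1)$ and $\e\neq0$ is small. Hence \eqref{eq.main} fails for suitable bodies close to any ball of radius larger than $\sqrt{3(n+1)}$. \qed

\begin{remark*}
For smooth perturbations of the ball, the inequality of Lemma \ref{lem.cross} holds to leading order with $R^2/n$ in place of $R^2$. This suggests that the theorem is true for radii up to a constant multiple of $\sqrt n$. We have not been able to prove it.
\end{remark*}

\begin{thebibliography}{MNT}

\bibitem[Bob]{Bob} S. G. Bobkov, \emph{On isoperimetric constants for log-concave probability distributions}, Geometric aspects of functional analysis, Lecture Notes in Math. 1910, Springer, 2007, 81--88.

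\bibitem[Bor]{Bor} C. Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. 12 (1974), 239--252.

\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem[CW]{CW} A. Carbery and J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mb{R}^n$}, Math. Res. Lett. 8 (2001), 233--248.

\bibitem[D]{D} S. Dubuc, \emph{Crit\`eres de convexit\'e et in\'egalit\'es int\'egrales}, Ann. Inst. Fourier 27 (1977), 135--165.

\bibitem[E]{E} A. Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. 53 (1983), 281--301.

\bibitem[EM]{EM} A. Eskenazis and G. Moschidis, \emph{The dimensional Brunn-Minkowski inequality in Gauss space}, J. Funct. Anal. 280 (2021), 108914.

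\bibitem[GZ]{GZ} R. J. Gardner and A. Zvavitch, \emph{Gaussian Brunn-Minkowski inequalities}, Trans. Amer. Math. Soc. 362 (2010), 5333--5353.

\bibitem[KL]{KL} A. V. Kolesnikov and G. V. Livshyts, \emph{On the Gardner-Zvavitch conjecture: symmetry in inequalities of Brunn-Minkowski type}, Adv. Math. 384 (2021), 107689.

\bibitem[KM]{KM} A. V. Kolesnikov and E. Milman, \emph{Poincar\'e and Brunn-Minkowski inequalities on the boundary of weighted Riemannian manifolds}, Amer. J. Math. 140 (2018), 1147--1185.

\bibitem[L]{L} G. V. Livshyts, \emph{On a conjectural symmetric version of Ehrhard's inequality}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem[MNT]{MNT} E. Milman, S. Nakamura and H. Tsuji, \emph{Gaussian inequalities with different covariance matrices -- the Heterovariant Gaussian Brunn-Minkowski inequality}, arXiv:2610.13596.

\bibitem[NT]{NT} P. Nayar and T. Tkocz, \emph{A note on a Brunn-Minkowski inequality for the Gaussian measure}, Proc. Amer. Math. Soc. 141 (2013), 4027--4030.

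\bibitem[O]{O} OpenAI, \emph{The logarithmic Brunn-Minkowski conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem[PP]{PP} G. Paouris and R. Pathak, \emph{Optimal mean width and metric entropy estimates for convex bodies}, arXiv:2607.29522.

\bibitem[Y]{Y} K.-W. Yang, \emph{The Brunn-Minkowski inequality for the Gaussian measure}, arXiv:2608.05390.

\end{thebibliography}

\end{document}
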